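\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\mathbf d}
\newcommand{\bv}{\mathbf v}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{theoremL}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Prescribed curvature, volume and area]{Metrics with prescribed curvature, volume and area of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact manifold of dimension at least three with positive Yamabe invariant, we show that the scalar curvature, the mean curvature of the boundary, the volume and the area of each boundary component can be prescribed simultaneously and arbitrarily. This settles the cases of the Kazdan--Warner--Kobayashi problem left open by Cruz and Silva Santos. On an arbitrary compact manifold of dimension at least three we prove an $h$-principle: after removing the V-static metrics with nonnegative potential, the space of solutions has the weak homotopy type of a space defined by inequalities. In particular, we find the homotopy type of every positive level of the space of unit volume, non-Einstein metrics of constant scalar curvature. We also determine which constants are uniform limits of mean curvatures of scalar flat metrics with unit boundary area in a positive conformal class.
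\end{abstract}

\maketitle

\section{Introduction}

A lower bound for the scalar curvature may be incompatible with an upper bound for the volume. On a manifold with boundary, the mean curvature and the area of the boundary enter in the same way. The purpose of this paper is to show that, in dimension at least three, these are the only restrictions linking the four quantities.

J. Kazdan and F. Warner \cite{KW} determined the functions which are scalar curvatures on a closed manifold. O. Kobayashi \cite{K} added the constraint of unit volume and solved the resulting problem except for large positive constants. These were obtained by S. Matsuo \cite{Ma}, using the gluing theorem of J. Corvino, M. Eichmair and P. Miao \cite{CEM}. For manifolds with boundary, the problem without constraints was studied by T. Cruz and F. Vit\'orio \cite{CV}. Then T. Cruz and A. Silva Santos \cite{CS} considered two constrained problems:
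\begin{enumerate}[(I)]
\item prescribe the scalar curvature of a metric with minimal boundary and unit volume;
\item prescribe the boundary mean curvature of a scalar flat metric with unit boundary area.
\end{enumerate}
They treated both problems when the corresponding Yamabe invariants $\sigma_1(M)$ and $\sigma_0(M)$ are nonpositive. In the positive case they treated (I) for nonconstant functions and for constants below $\sigma_1(M)$. They asked about the other constants in (I), and about problem (II) when $\sigma_0(M)>0$.

Throughout, $M$ is a compact connected manifold of dimension $n\geq3$ whose boundary $\Sigma$ has components $\Sigma_1,\dots,\Sigma_m$. We allow $m=0$, except in statements about problem (II). The space $\mathcal M$ of smooth metrics carries the $C^\infty$ topology. We write $\nu$ for the outward unit normal, $\Pi_g$ for the second fundamental form and $H_g$ for its trace. Let
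$$
\Psi(g)=(R_g,H_g,\bv(g)),\qquad v_0(g)=\Vol(M,g),\quad v_i(g)=\Area(\Sigma_i,g).
$$
This map takes values in $\mathcal X=C^\infty(M)\times C^\infty(\Sigma)\times\R^{m+1}$. A \emph{datum} is an element $\bd=(f,h,\bv)$ of $\mathcal X$ with $v_0,\dots,v_m>0$.

Let $\mathcal C^+$ be the space of conformal classes which contain a metric with $R>0$ and $H>0$. These are the classes for which either, and hence both, of the Yamabe constants of J. F. Escobar \cite{E1,E2} are positive. Thus the conditions $\sigma_1(M)>0$, $\sigma_0(M)>0$ and $\mathcal C^+\neq\emptyset$ are equivalent.

\begin{theoremL}\label{onto}
Suppose that $\sigma_1(M)>0$. For all $f\in C^\infty(M)$, $h\in C^\infty(\Sigma)$ and $v_0,\dots,v_m>0$ there is a smooth metric $g$ with
$$
R_g=f,\qquad H_g=h,\qquad \Vol(M,g)=v_0,\qquad \Area(\Sigma_i,g)=v_i.
$$
Given $C\in\mathcal C^+$, the conformal class of $g$ can be chosen equal to $C$ near $\Sigma$ and arbitrarily $C^0$-close to $C$ on $M$.
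\end{theoremL}

This answers both questions above. The hypothesis is necessary, as the choice $f=h=1$ shows. The last assertion may be compared with the high energy solutions of D. Pollack \cite{P} on closed manifolds.

For a general manifold, the borderline cases are governed by the V-static system of \cite{CS}, which extends that of \cite{MT,CEM}. We allow one constant for each boundary component:
\begin{equation}\label{static}
\left\{\begin{array}{rcll}
-(\Delta_gV)g+\Hess_gV-V\Ric_g&=&\kappa g&\text{in }M,\\[1mm]
(\partial_\nu V)g-V\Pi_g&=&\tau_ig&\text{on }T\Sigma_i.
\end{array}\right.
\end{equation}

\begin{theoremL}\label{image}
A datum $\bd=(f,h,\bv)$ lies in the image of $\Psi$ if and only if at least one of the following holds.
\begin{enumerate}[(a)]
\item Some metric $g$ satisfies $R_g>\min f$ on $M$, $H_g>\min_{\Sigma_i}h$ on each $\Sigma_i$, and $v_i(g)\leq v_i$ for $0\leq i\leq m$.
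\item $\bd=\Psi(g)$ for a metric $g$ such that \eqref{static} has a solution with $V>0$, $\kappa\geq0$ and all $\tau_i\geq0$.
\end{enumerate}
In case {\rm(b)} the functions $f$ and $h$ are locally constant.
\end{theoremL}

Condition (a) involves only $2m+2$ real numbers and is monotone in each of them. It takes the place of the comparison with the Yamabe invariant in \cite{K,CS}.

Our main result describes the whole space of solutions. To cover (I) and (II), we let some of the data vary. Fix a set $\cD$ of data which is open in a finite dimensional affine subspace of $\mathcal X$, and let $T$ be the direction of that subspace. The set $\cD$ may be a single point. A triple $\lambda=(V,\kappa,\tau)$ acts on $\mathcal X$ by
\begin{equation}\label{pairing}
\langle\lambda,(f,h,\bv)\rangle=\int_MVf\,dv_g+2\int_\Sigma Vh\,da_g-2\kappa v_0-2\sum_{i=1}^m\tau_iv_i.
\end{equation}
A \emph{multiplier} of $g$ is a smooth solution $\lambda$ of \eqref{static} which vanishes on $T$. We call $g$ \emph{regular} if it has no nonzero multiplier, and \emph{rigid} if it has a nonzero multiplier with $V\geq0$. Define the following subsets of $\mathcal M\times\cD$:
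\begin{align*}
\cS&=\{(g,\bd):\Psi(g)=\bd,\ g\text{ is not rigid}\},\\
\cU&=\{(g,\bd):R_g>f,\ H_g>h,\ v_i(g)\leq v_i\text{ for }0\leq i\leq m\},\\
\cU_0&=\{(g,\bd)\in\cU:\bv(g)=\bv\}.
\end{align*}

\begin{theoremL}\label{hprinciple}
For every $M$ and $\cD$, the inclusions
$$
\cS\longrightarrow\cS\cup\cU_0\longleftarrow\cU_0\longrightarrow\cU
$$
are weak homotopy equivalences.
\end{theoremL}

For problems (I) and (II) this gives the following.

\begin{theoremL}\label{levels}
\begin{enumerate}[(a)]
\item Let $c>0$. Consider the metrics with $R_g=c$, $H_g=0$ and unit volume, and remove the Einstein metrics with totally geodesic boundary. Then $g\mapsto[g]$ is a weak homotopy equivalence from the remaining space to $\mathcal C^+$.
\item Let $c>0$. The same conclusion holds for the metrics with $R_g=0$, $H_g=c$ and $\Area(\Sigma,g)=1$, after removing those for which \eqref{static} has a nonzero solution with $V\geq0$, $\kappa=0$ and $\tau_1=\dots=\tau_m$.
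\item The space of all unit volume metrics with constant scalar curvature and minimal boundary is weakly contractible. So is the space of all scalar flat metrics with constant mean curvature and unit boundary area.
\end{enumerate}
\end{theoremL}

To our knowledge, (a) and the first part of (c) are new for closed manifolds as well. There $\mathcal C^+$ is homotopy equivalent to the space of metrics of positive scalar curvature \cite{AB}. For instance, by R. Bamler and B. Kleiner \cite{BK}, the non-round unit volume metrics on $\mathbb S^3$ with $R_g=c$ form a weakly contractible space for every $c>0$. Besse's conjecture \cite{Be} amounts to saying that the solutions of \eqref{static} with $\kappa\ne0$ on a closed manifold are Einstein. We do not decide it, but Proposition \ref{local} shows that a counterexample would leave no trace in the homotopy type of these spaces. For earlier results on the topology of spaces of solutions, see \cite{L1} for negative scalar curvature and \cite{GG} for vacuum initial data.

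Finally we fix the conformal class. Cruz and Silva Santos asked whether their Theorem 6, a boundary version of \cite[Theorem 4]{K}, has a counterpart for problem (II), giving scalar flat metrics with arbitrarily large mean curvature. It does, and the possible values can be listed exactly. Let $\omega_n=(n-1)^{n-1}\Vol(\mathbb S^{n-1})$ be the area of the Euclidean sphere with $H=1$, and let
$$
\mathcal A(C)=\{0\}\cup\{\Area(\Sigma,g):g\in C,\ R_g=0,\ H_g=1\}.
$$

\begin{theoremL}\label{conformal}
Let $\Sigma\neq\emptyset$, $C\in\mathcal C^+$ and $c>0$. There are scalar flat metrics $g_j\in C$ with $\Area(\Sigma,g_j)=1$ and $H_{g_j}\to c$ uniformly if and only if
$$
c^{n-1}=\alpha+\ell\,\omega_n
$$
for some $\alpha\in\mathcal A(C)$ and some integer $\ell\geq0$.
\end{theoremL}

The proof of Theorem \ref{hprinciple} uses no gluing theorem. Volume and area are first increased by growing long thin conformal fingers, which preserve the strict curvature inequalities. The excess of curvature is then removed by rapid oscillations.

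That scalar curvature can be lowered by $C^0$-small perturbations was discovered by J. Lohkamp \cite{L2}. An approach by convex integration appears in \cite{ART}, and exact versions were proved by J. Wan \cite{W} and in \cite{X1,X2}. The transverse traceless oscillations that we use are familiar in general relativity; see \cite{To}. Here we need such a result in families, with exact boundary and integral constraints, and relative to the parameters at which the equations already hold. The remaining difficulty is that $\cS$ may be singular at V-static metrics. Our treatment of these points follows an idea of A. Agrachev, F. Boarotto and A. Lerario \cite{ABL} in sub-Riemannian geometry: singularities whose Hessians have infinite index do not affect homotopy.

\subsection*{Organization}
Section \ref{prelim} contains the linear theory and the curvature of oscillating metrics. In Section \ref{singular} we study $\cS$ near its singular points. Theorem \ref{hprinciple} is proved in Section \ref{deform}, and the other theorems in Section \ref{kwk}. A topological lemma is proved in the Appendix.

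\section{Basic properties and computations}\label{prelim}

\subsection{Multipliers}
Let $\mathcal P=S^2(M)\times T$, where $S^2(M)$ is the space of smooth symmetric two-tensors. The linearization of $\mathcal E(g,\bd)=\Psi(g)-\bd$ is
$$
D\mathcal E_g:\mathcal P\to\mathcal X,\qquad D\mathcal E_g(k,\dot\bd)=D\Psi_gk-\dot\bd.
$$
By the Green formula of \cite[Section 2]{CV} and \cite[Section 2]{CS}, a smooth triple $\lambda$ annihilates the range of $D\Psi_g$ if and only if it solves \eqref{static}.

\begin{lemma}\label{mult}
Let $g\in\mathcal M$.
\begin{enumerate}[(a)]
\item The space of multipliers has finite dimension $q$. If $\Lambda:\mathcal X\to\R^q$ is given by a basis of this space, then the range of $D\mathcal E_g$ is $\ker\Lambda$.
\item For a nonzero multiplier, $V$ does not vanish on any open set, $R_g$ is constant and $V\,dH_g=0$. If $\kappa=0$, then $V$ and $dV$ have no common zero.
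\item If $g$ is not rigid, every vector in $\R^q$ equals $\Lambda(\rho,0,0)$ for a finite sum $\rho=\sum b_\alpha^2$, where each $b_\alpha$ is smooth and compactly supported in an interior chart.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first two components of $D\Psi_g(ug)$ are
\begin{equation}\label{robin}
-(n-1)\Delta u-R_gu,\qquad \tfrac12\big((n-1)\partial_\nu u-H_gu\big).
\end{equation}
They form a self-adjoint elliptic boundary problem. By the Fredholm alternative, the image of the conformal directions is closed and of finite codimension, and every functional annihilating it has the form \eqref{pairing} with $V$ smooth. The Green formula gives (a). The same argument applies in Sobolev completions.

(b) We argue as in \cite{FM,CS}. The first equation in \eqref{static} is equivalent to
$$
\Hess V=V\Big(\Ric-\frac{R}{n-1}g\Big)-\frac{\kappa}{n-1}g.
$$
If $\kappa=0$, this is a homogeneous linear system for $(V,dV)$ along every curve. A common zero then forces $V\equiv0$, and hence $\lambda=0$. If $V$ vanishes on an open set, then $\kappa=0$ and the same applies. Next take $k=L_Xg$ with $X$ tangent to $\Sigma$. This gives $\int_MVX(R)+2\int_\Sigma VX(H)=0$, so $V\,dR=0$ and $V\,dH=0$.

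(c) These vectors form a convex cone. If it were not all of $\R^q$, it would lie in a closed half-space. Some nonzero multiplier would then satisfy $\int V\rho\geq0$ for all such $\rho$, that is, $V\geq0$.
\end{proof}

\subsection{A weak form of the equations}
Put $a=4(n-1)/(n-2)$, $\mathcal L=-a\Delta_g+R_g$ and $\mathcal B=a\partial_\nu+2H_g$. The metric $\hat g=u^{4/(n-2)}g$ satisfies
\begin{equation}\label{conf}
\mathcal Lu=R_{\hat g}u^{\frac{n+2}{n-2}},\qquad \mathcal Bu=2H_{\hat g}u^{\frac n{n-2}}.
\end{equation}
Fix $p>n$, let $p'=p/(p-1)$, and set $Z=W^{1,p'}(M)^*\times\R^{m+1}$. For positive $u\in W^{1,p}(M)$, define $F(g,\bd,u)\in Z$ to have first component
$$
\varphi\mapsto\int_M\Big(a\langle du,d\varphi\rangle+\big(R_gu-fu^{\frac{n+2}{n-2}}\big)\varphi\Big)dv_g
+2\int_\Sigma\big(H_gu-hu^{\frac n{n-2}}\big)\varphi\,da_g
$$
and second component $\bv(\hat g)-\bv$. By elliptic regularity, $F(g,\bd,u)=0$ if and only if $u$ is smooth and $\Psi(\hat g)=\bd$. If such a solution varies continuously in $W^{1,p}$ while $(g,\bd)$ varies continuously in $C^\infty$, then it varies continuously in $C^\infty$. The operator $D_uF$ is Fredholm, by the $W^{1,p}$ theory of the Neumann problem.

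\begin{lemma}\label{criterion}
\begin{enumerate}[(a)]
\item If $g$ is regular, there is a finite dimensional $\Xi\subset\mathcal P$ such that $DF$ at $(g,\Psi(g),1)$ maps $\Xi\times W^{1,p}$ onto $Z$.
\item If $F(g,\bd,u)=0$ and $DF$ maps $\mathcal P\times W^{1,p}$ onto $Z$ at this point, then $\hat g$ is regular.
\end{enumerate}
In particular, regularity is an open condition for the $C^2$ topology.
\end{lemma}

\begin{proof}
At a zero of $F$ and on smooth variations, $DF$ is the variation of $\mathcal E(\hat g,\bd)$ followed by the map
$$
(f,h,\bv)\mapsto\big(fu^{\frac{n+2}{n-2}}dv_g+2hu^{\frac n{n-2}}da_g,\ \bv\big).
$$
This map has dense range in $Z$. Since $D_uF$ is Fredholm, (a) follows. A nonzero multiplier of $\hat g$ gives, with $\varphi=uV$, a nonzero functional on $Z$ which annihilates the range of $DF$. This proves (b). Finally, the operator in (a) depends continuously on $g$ in the $C^2$ topology.
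\end{proof}

\begin{lemma}\label{ift}
Let $K$ be a compact metric space and $B$ a ball about $0$ in a Banach space. Let $F_s:B\to Z$, $s\in K$, be $C^1$ maps which, together with their derivatives, are jointly continuous in $(s,y)$. Suppose that $F_s(0)=0$ and that $DF_s(0)$ is Fredholm and onto.

For each $r>0$ there is $\varepsilon>0$ with the following property. If $\widetilde F_s$ has the same continuity and $\|\widetilde F_s-F_s\|_{C^1(B)}<\varepsilon$ for all $s$, then $\widetilde F_s$ has a zero $y_s$, continuous in $s$, with $\|y_s\|<r$ and $D\widetilde F_s(y_s)$ onto. Moreover $y_s=0$ whenever $\widetilde F_s(0)=0$.
\end{lemma}

\begin{proof}
A partition of unity gives right inverses $P_s$ of $DF_s(0)$ depending continuously on $s$. For small $\varepsilon$, the maps $z\mapsto z-\widetilde F_s(P_sz)$ preserve a fixed small closed ball of $Z$ and have derivative of norm at most $1/2$ there. Let $z_s$ be the fixed point and put $y_s=P_sz_s$.
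\end{proof}

\subsection{Oscillating metrics}
Take a finite list of charts $x_\alpha$, with repetitions allowed, and a compact set $K_\alpha$ in the domain of each. Put $\phi_\alpha=l_\alpha x_\alpha^1$. We choose the constants $l_\alpha>0$ so rapidly increasing that $d\phi_\alpha\pm d\phi_\beta\neq0$ on $K_\alpha\cap K_\beta$ for $\alpha\neq\beta$. Given $g$, let $\theta^1_\alpha,\theta^2_\alpha,\theta^3_\alpha$ be obtained from $dx^1_\alpha,dx^2_\alpha,dx^3_\alpha$ by the Gram--Schmidt process. For smooth functions $b_\alpha$ compactly supported in $K_\alpha\setminus\Sigma$, put $\rho=\sum b_\alpha^2$ and
\begin{equation}\label{wave}
k_N=\frac2N\sum_\alpha\frac{b_\alpha\sin(N\phi_\alpha)}{|d\phi_\alpha|_g}
\big(\theta^2_\alpha\otimes\theta^2_\alpha-\theta^3_\alpha\otimes\theta^3_\alpha\big).
\end{equation}
We write $\Osc$ for any expression $\sum_\psi c_\psi e^{iN\psi}+O(1/N)$. Here the sum is finite, the $c_\psi$ are smooth, independent of $N$ and compactly supported in the interior, and $d\psi\neq0$ on the support of $c_\psi$. The error is measured in $C^0$.

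\begin{lemma}\label{waves}
We have
\begin{equation}\label{expansion}
\begin{gathered}
DR_g(k_N)=\Osc,\qquad \tfrac12D^2R_g(k_N,k_N)=-\rho+\Osc,\\
R_{g+k_N}=R_g-\rho+\Osc.
\end{gathered}
\end{equation}
Consequently, for $u$ in a small ball about $1$ in $W^{1,p}$,
\begin{equation}\label{limit}
F(g+k_N,\bd,u)\longrightarrow F(g,\bd,u)-(\rho u\,dv_g,0).
\end{equation}
If $g$, $\bd$ and the $b_\alpha$ depend smoothly on finitely many parameters, the convergence is in $C^1$ with respect to $u$ and these parameters. It is uniform over compact families.
\end{lemma}

\begin{proof}
We have $\nabla^jk_N=O(N^{j-1})$. In
$$
DR_g(k)=\operatorname{div}\operatorname{div}k-\Delta\operatorname{tr}k-\langle k,\Ric\rangle
$$
the terms of order $N$ vanish, because each summand of \eqref{wave} is trace free and annihilates $\nabla\phi_\alpha$. The terms of order one have phases $\pm\phi_\alpha$.

In $D^2R_g(k_N,k_N)$, the terms of order one are those in which both derivatives fall on the sines. Mixed terms have phases $\pm\phi_\alpha\pm\phi_\beta$. The diagonal terms are universal pointwise expressions, so they can be computed on the model
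$$
dx_1^2+(1+\epsilon(x_1))dx_2^2+(1-\epsilon(x_1))dx_3^2+dx_4^2+\dots+dx_n^2.
$$
In terms of the level sets of $x_1$, its scalar curvature is $-2H'-H^2-|\Pi|^2$. The quadratic part of this is $(\epsilon^2)''-\frac12(\epsilon')^2$. For $\epsilon=2b\omega^{-1}\sin(\omega x_1)$ it equals $-b^2+7b^2\cos(2\omega x_1)$, which proves the second formula. The Taylor remainder of $R_{g+k_N}$ contains at least three factors of $k_N$ and at most two derivatives, so it is $O(1/N)$.

For \eqref{limit}, note that $k_N=O(1/N)$ and that $k_N$ vanishes near $\Sigma$. One integration by parts gives
$$
\Big|\int_Mc_\psi e^{iN\psi}u\varphi\,dv_g\Big|\leq\frac CN\|u\|_{W^{1,p}}\|\varphi\|_{W^{1,p'}}.
$$
The phases do not depend on the parameters. Hence the derivatives of the terms $\Osc$ with respect to the parameters are again of the form $\Osc$, and the same estimate applies to them.
\end{proof}

\section{The space of solutions near a V-static metric}\label{singular}

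Let $\cS_\reg\subset\cS$ consist of the pairs whose metric is regular.

\begin{proposition}\label{local}
The set $\cS_\reg$ is dense in $\cS$. Given $\ell\geq0$ and a neighborhood $U$ of a point of $\cS$, there is a smaller neighborhood $U'$ such that every map $\mathbb S^\ell\to U'\cap\cS_\reg$ is null-homotopic in $U\cap\cS_\reg$. Hence $\cS_\reg\to\cS$ is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
The last assertion follows from the others by Lemma \ref{EW}. Fix $(g,\bd)\in\cS$, and let $q$ and $\Lambda$ be as in Lemma \ref{mult}.

\smallskip
\emph{Step 1: reduction to $q$ equations.} Let $E=\ker D\mathcal E_g$. Since \eqref{robin} is elliptic, $E$ has a complement $Y$ in $\mathcal P$ of the following form. It is the sum of a finite dimensional space and the space of tensors $ug$ with $u$ orthogonal to the kernel of \eqref{robin}. The map $D\mathcal E_g:Y\to\ker\Lambda$ is an isomorphism, also in Sobolev completions.

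Complete the tensors in $W^{j,2}$, with $j>n/2+3$. Let $\pi$ be the projection onto $\ker\Lambda$ along a $q$-dimensional subspace of $\mathcal X$. For small $z$ in the completion of $E$, the implicit function theorem gives a unique small $y(z)$ in the completion of $Y$ such that $\pi\mathcal E((g,\bd)+z+y(z))=0$. Moreover $y(0)=0$ and $Dy(0)=0$.

For smooth $z$ this is a quasilinear elliptic equation with oblique boundary condition for the function $u$, up to finitely many smooth terms. By the Schauder estimates, $y(z)$ is smooth and depends continuously on $z$ in $C^\infty$. Thus, near $(g,\bd)$, the set $\mathcal E^{-1}(0)$ is homeomorphic to the zero set in $E$ of
$$
\Phi(z)=\Lambda\mathcal E\big((g,\bd)+z+y(z)\big)\in\R^q.
$$
Regular metrics correspond to \emph{regular zeros}, that is, zeros at which $D\Phi$ is onto. If $q=0$ we are done, because $E$ is locally convex. So let $q\geq1$. We have $\Phi(0)=0$, $D\Phi(0)=0$ and
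$$
Q(z):=\tfrac12D^2\Phi(0)(z,z)=\tfrac12\Lambda D^2\Psi_g(z,z),
$$
where only the tensor part of $z$ enters on the right.

\smallskip
\emph{Step 2: the Hessian.} We claim that for every $L$ there are linear maps $A_N:(\R^L)^{q+1}\to E$ with
\begin{equation}\label{model}
Q\big(A_N(x_0,\dots,x_q)\big)\longrightarrow\big(|x_1|^2-|x_0|^2,\dots,|x_q|^2-|x_0|^2\big).
\end{equation}
Let $c_1,\dots,c_q$ be the standard basis of $\R^q$ and let $c_0=-\sum_{j\ge1}c_j$. By Lemma \ref{mult}(c) there are $\rho_j=\sum_\alpha b_{j\alpha}^2$ with $\Lambda(\rho_j,0,0)=-c_j$. List each chart $L$ times and use the amplitudes $x_{jl}b_{j\alpha}$, $1\leq l\leq L$, in \eqref{wave}. Then $k_N$ is linear in $x$, and $\rho=\sum|x_j|^2\rho_j$. By \eqref{expansion},
$$
\tfrac12\Lambda D^2\Psi_g(k_N,k_N)\longrightarrow\sum_j|x_j|^2c_j.
$$

Write $(k_N,0)=A_Nx+y_N$ with $A_Nx\in E$ and $y_N\in Y$. The first component of $D\Psi_gk_N$ tends weakly to zero in $L^p$, the second vanishes, and the third tends to zero. By the $L^p$ estimates for \eqref{robin}, $y_N\to0$ weakly in $W^{2,p}$, and hence strongly in $C^1$.

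The bilinear form $D^2R_g$ contains at most two derivatives in total, and $D^2H_g$ at most one. So all terms of $\Lambda D^2\Psi_g(y_N,y_N)$ and $\Lambda D^2\Psi_g(k_N,y_N)$ tend to zero. For the terms containing $y_N\otimes\nabla^2k_N$, this is seen after one integration by parts. This proves \eqref{model}.

\smallskip
\emph{Step 3: a supply of regular zeros.} Fix $L>\ell+q+1$ and a neighborhood $U$ of $0$ in $E$. Let $I=[\frac34,\frac54]^q$ and $G_0(t)=(t_1^2-1,\dots,t_q^2-1)$. There is $\eta>0$ such that each map within $C^1$-distance $\eta$ of $G_0$ has a unique zero in $I$. This zero is nondegenerate and depends continuously on the map.

For $e=(e_0,\dots,e_q)\in E^{q+1}$ put $e(t)=e_0+\sum_{j\geq1} t_je_j$. Let $S_j\subset E$ be the image under $A_N$ of the unit sphere of the $j$-th factor $\R^L$. By \eqref{model}, we can fix $N$ so that $t\mapsto Q(e(t))$ is within $\eta/4$ of $G_0$ in $C^1$ whenever $e_j\in S_j$ for all $j$. Taylor's formula gives
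\begin{equation}\label{taylor}
r^{-2}\Phi(z+re(t))=r^{-2}\Phi(z)+r^{-1}D\Phi(z)e(t)+Q(e(t))+o(1)
\end{equation}
in $C^1(I)$ as $(z,r)\to0$, uniformly for $e$ bounded in the Sobolev norm of Step 1.

Hence there are $r_0>0$ and a convex neighborhood $U_1$ of $0$ with the following property. If $z\in U_1$, $e_j\in S_j+U_1$ and $0<r\leq r_0$, then $z+re(t)\in U$ for $t\in I$, and the sum of the last two terms in \eqref{taylor} is within $\eta/2$ of $G_0$. Choose a convex neighborhood $U'\subset U_1\cap U$ so small that, for $z\in U'$ and $r=r_0$, the sum of the first two terms has $C^1$ norm less than $\eta/2$.

For $z\in U'$ and $e_j\in S_j+U_1$, we thus obtain a regular zero $X(z,e,r)=z+re(t)\in U$, continuous in $(z,e,r)$, in each of two cases:
\begin{enumerate}[(i)]
\item $r=r_0$;
\item $0<r\leq r_0$, $\Phi(z)=0$ and $D\Phi(z)e_j=0$ for all $j$.
\end{enumerate}
Case (i) proves the density.

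\smallskip
\emph{Step 4: contracting a sphere.} Let $z_s\in U'$, $s\in\mathbb S^\ell$, be a continuous family of regular zeros. Choose right inverses $P_s:\R^q\to E$ of $D\Phi(z_s)$, continuous in $s$.

The restriction of $D\Phi(z_s)A_N$ to the $j$-th factor is a family of $q\times L$ matrices. The matrices of rank less than $q$ have codimension $L-q+1>\ell$, so this family can be approximated uniformly by surjective matrices. The kernels of the latter form a bundle of rank $L-q>\ell$ over $\mathbb S^\ell$, which has a unit section $\xi_j(s)$. Then $D\Phi(z_s)A_N\xi_j(s)$ is as small as we please. For a close enough approximation,
$$
e_j(s)=A_N\xi_j(s)-P_sD\Phi(z_s)A_N\xi_j(s)
$$
lies in the kernel of $D\Phi(z_s)$, and the correction term lies in $U_1$.

By (ii), the family $X(z_s,e(s),r)$, $0<r\leq r_0$, extended by $z_s$ at $r=0$, is a homotopy through regular zeros in $U$. Now keep $r=r_0$ and use (i). Contract $z_s$ and the correction terms linearly to $0$. Then contract the maps $\xi_j:\mathbb S^\ell\to\mathbb S^{L-1}$, which is possible since $L-1>\ell$. The resulting map is constant.
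\end{proof}

\section{Deformations of metrics and proof of Theorem \ref{hprinciple}}\label{deform}

In this section families are continuous and are indexed by a compact metric space $K$. We write $\bd_s=(f_s,h_s,\bv_s)$.

\subsection{Increasing the volume and the areas}

\begin{proposition}\label{fingers}
Every family $(g_s,\bd_s)$ in $\cU$ is homotopic within $\cU$ to a family in $\cU_0$. The homotopy fixes $\bd_s$ and $[g_s]$, and it is stationary wherever $(g_s,\bd_s)\in\cU_0$.
\end{proposition}

\begin{proof}
Fix a point $o\in M$. Composing a chart with linear maps, we get coordinates centered at $o$, continuous in $s$, with $(g_s)_{ij}(0)=\delta_{ij}$. If $o\in\Sigma$, we arrange that $M$ is locally $\{x_n\geq0\}$. Put
$$
\beta=\frac{n-2}2,\qquad \varrho=\sqrt{\delta^2+|x|^2}+\theta x_n.
$$
For $\theta=0$ the Euclidean Laplacian satisfies
$$
-\Delta\varrho^{-\beta}=\beta\big(n-(\beta+2)|x|^2\varrho^{-2}\big)\varrho^{-\beta-2}\geq\beta^2\varrho^{-\beta-2}.
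$$
By homogeneity in $(x,\delta)$, we can fix a small $\theta>0$ such that
$$
-\Delta\varrho^{-\beta}\geq\tfrac12\beta^2\varrho^{-\beta-2},\qquad
-\partial_n\varrho^{-\beta}\big|_{x_n=0}=\beta\theta\varrho^{-\beta-1}.
$$
Replacing the Euclidean operators by $a^{-1}\mathcal L$ and $a^{-1}\mathcal B$ produces relative errors $O(\varrho)$. Let $w$ be $\varrho^{-\beta}$ times a fixed cutoff function equal to $1$ near $o$. Then
$$
\mathcal Lw\geq cw^{\frac{n+2}{n-2}}-C,\qquad \mathcal Bw\geq cw^{\frac n{n-2}}-C,
$$
with $c,C>0$ independent of $s$ and of small $\delta>0$. For $0\leq t\leq\varepsilon$ it follows that
\begin{align*}
\mathcal L(1+tw)&\geq R_{g_s}-C\varepsilon+c\,\varepsilon^{-\frac4{n-2}}(tw)^{\frac{n+2}{n-2}},\\
\mathcal B(1+tw)&\geq 2H_{g_s}-C\varepsilon+c\,\varepsilon^{-\frac2{n-2}}(tw)^{\frac n{n-2}}.
\end{align*}
For $\gamma>1$, $\eta>0$ and $y\geq0$ we have $1\leq(1+y)^\gamma\leq1+\eta+C_\eta y^\gamma$. Also, $R_{g_s}-f_s$ and $H_{g_s}-h_s$ have a positive lower bound. So by \eqref{conf} the metrics $(1+tw)^{4/(n-2)}g_s$ satisfy $R>f_s$ and $H>h_s$ once $\varepsilon$ is small, \emph{independently of $\delta$}.

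As $\delta\to0$, the integral $\int_Mw$ stays bounded and $\int_Mw^{2n/(n-2)}$ is comparable to $|\log\delta|$. If $o\in\Sigma$, then $\int_\Sigma w^{2(n-1)/(n-2)}$ is comparable to $|\log\delta|$ too.

First take $o\in\Sigma_i$ and $|\log\delta|=\Gamma\varepsilon^{-2(n-1)/(n-2)}$. For a large $\Gamma$ independent of $\varepsilon$, the area of $\Sigma_i$ at $t=\varepsilon$ exceeds its prescribed value for all $s$. The volume grows by at most $C(\varepsilon+\Gamma\varepsilon^{2/(n-2)})$. We cancel this growth by subtracting from $1+tw$ a multiple of a fixed interior bump function supported away from $w$. The multiple is continuous in $(s,t)$, vanishes at $t=0$ and tends to zero uniformly with $\varepsilon$. Hence the curvature inequalities persist.

The area of $\Sigma_i$ is strictly increasing in $t$, and the other areas do not change. We stop at the unique time $t(s)$ at which it has the prescribed value. This time is continuous in $s$. After treating each $\Sigma_i$ in turn, take $o$ in the interior and $\delta$ very small, and increase the volume to its prescribed value in the same way.
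\end{proof}

\subsection{Lowering the curvatures}
In the next statement the data need not belong to $\cD$.

\begin{proposition}\label{lower}
Let $(g_s,\bd_s)$ be a family of metrics and data with $\bv(g_s)=\bv_s$, and let $K_0=\{s:\Psi(g_s)=\bd_s\}$. Assume that $g_s$ is regular for $s\in K_0$, and that $R_{g_s}>f_s$ and $H_{g_s}>h_s$ for $s\notin K_0$. Then there are a family of regular metrics $\hat g_s$ and an arbitrarily small family $\dot\bd_s\in T$ such that
$$
\Psi(\hat g_s)=\bd_s+\dot\bd_s\quad\text{for all }s,\qquad
(\hat g_s,\dot\bd_s)=(g_s,0)\quad\text{for }s\in K_0.
$$
\end{proposition}

\begin{proof}
Put $e_s=R_{g_s}-f_s$ and
$$
\mu_s=e_s\,dv_{g_s}+2(H_{g_s}-h_s)\,da_{g_s},
$$
so that $F(g_s,\bd_s,1)=(\mu_s,0)$. For $y=(u-1,k,\dot\bd,\zeta)$ consider
\begin{equation}\label{ideal}
F_s(y)=F(g_s+k,\bd_s+\dot\bd,u)-\big(u\mu_s+\chi(s)\zeta u\,dv_{g_s},\,0\big).
\end{equation}
Here $(k,\dot\bd)$ lies in a finite dimensional space $\Xi\subset\mathcal P$, and $\zeta$ lies in a finite dimensional space $\Theta\subset C_c^\infty(M\setminus\Sigma)$. The function $\chi:K\to[0,1]$ is continuous and vanishes near $K_0$. Clearly $F_s(0)=0$, and $DF_s(0)$ is Fredholm.

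We choose $\Xi$, $\chi$ and $\Theta$ so that $DF_s(0)$ is onto. By Lemma \ref{criterion}(a) and compactness, a single $\Xi$ achieves this on an open neighborhood $K_1$ of $K_0$, without using $\zeta$. Take $\chi=1$ outside $K_1$. For $s\notin K_1$, the measures $\zeta\,dv_{g_s}$ with $\zeta\in C_c^\infty(M\setminus\Sigma)$ are dense in $(W^{1,p'})^*$, and the variations of $u$ project onto the factor $\R^{m+1}$. The range of $D_uF_s$ is closed and of finite codimension, so compactness again gives a suitable $\Theta$.

Fix a small ball $B$ of variables $y$ on which $|\zeta|\leq e_s/2$ for all $s$ in the support of $\chi$. We shall apply Lemma \ref{ift} on $B$ after two approximations.

First we move $\mu_s$ into the interior. Let $t$ be the coordinate of a fixed collar of $\Sigma$. Let $\psi\geq0$ be smooth, supported in $(1,2)$ and of integral one. Define $\beta_s\geq0$ by
$$
\beta_s\,dv_{g_s}=2(H_{g_s}-h_s)\,\delta^{-1}\psi(t/\delta)\,dt\,da_{g_s}.
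$$
Let $\vartheta:M\to[0,1]$ be smooth, zero near $\Sigma$ and equal to $1$ outside $\{t<\delta\}$. For small $\delta$ we have $\vartheta=1$ on the supports of the elements of $\Theta$. Moreover
$$
\Big|\int\varphi\,\vartheta^2(e_s+\beta_s)\,dv_{g_s}-\int\varphi\,d\mu_s\Big|
\leq C\int_{\{t<2\delta\}}(|\varphi|+|d\varphi|)\leq C\delta^{1/p}\|\varphi\|_{W^{1,p'}}.
$$
Let $\eta:K\to[0,1]$ be continuous and vanish near $K_0$. We take $\eta=1$ on the support of $\chi$ and outside a very small neighborhood of $K_0$. Since $\mu_s=0$ on $K_0$, the measures
$$
\mu_s'=\eta(s)^2\vartheta^2(e_s+\beta_s)\,dv_{g_s}
$$
are then uniformly close to $\mu_s$ in $(W^{1,p'})^*$. As $p>n$, multiplication $W^{1,p}\times W^{1,p'}\to W^{1,p'}$ is bounded. So replacing $\mu_s$ by $\mu_s'$ in \eqref{ideal} gives maps $F_s'$ as close to $F_s$ in $C^1(B)$ as we wish.

Second, choose smooth functions $\psi_\alpha$ supported in charts, with $\sum\psi_\alpha^2=1$. Put
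$$
b_\alpha=\eta(s)\,\vartheta\,\psi_\alpha
\Big(\big(e_s+\beta_s+\chi(s)\zeta\big)\frac{dv_{g_s}}{dv_{g_s+k}}\Big)^{1/2}.
$$
For $s$ in the support of $\eta$, the expression under the root has a positive lower bound on $M$. Hence the $b_\alpha$ are smooth on $M$, smooth in $(k,\zeta)$ and continuous in $s$. Let $k_N$ be given by \eqref{wave} for the metric $g_s+k$ and these amplitudes, and set
$$
\widetilde F_s(y)=F(g_s+k+k_N,\bd_s+\dot\bd,u).
$$
We have $\sum b_\alpha^2\,dv_{g_s+k}=\mu_s'+\chi(s)\zeta\,dv_{g_s}$. So by Lemma \ref{waves}, $\widetilde F_s\to F_s'$ in $C^1(B)$, uniformly in $s$.

Fix a large $N$, and let $y_s$ be the zeros given by Lemma \ref{ift}. The corresponding metrics
\begin{equation}\label{solution}
\hat g_s=u^{4/(n-2)}(g_s+k+k_N)
\end{equation}
are smooth, continuous in $s$, and satisfy $\Psi(\hat g_s)=\bd_s+\dot\bd_s$. They are regular by Lemma \ref{criterion}(b). For $s\in K_0$ we have $k_N=0$ and $\widetilde F_s(0)=0$, so $y_s=0$.
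\end{proof}

\subsection{Proof of Theorem \ref{hprinciple}}
We need to correct small errors in volume and area. Fix an interior point $x_0$ and smooth functions $\chi_0,\dots,\chi_m\geq0$ with disjoint supports not containing $x_0$. Take $\chi_0\not\equiv0$ supported in the interior, and $\chi_i=1$ on $\Sigma_i$. The Jacobian of $c\mapsto\bv(e^{\sum c_i\chi_i}g)$ is triangular and invertible. So for $\bv$ near $\bv(g)$ there is a unique small $c$ for which
$$
\mathcal N(g,\bv)=e^{\sum c_i\chi_i}g
$$
has volume and areas $\bv$. This $c$ depends smoothly on $\bv$ and on $g$ in the $C^0$ norm.

\begin{lemma}\label{raise}
For every family in $\cS\cup\cU_0$ there is a homotopy which starts at this family and lies in $\cU_0$ at all positive times.
\end{lemma}

\begin{proof}
Let $K_0$ be the closed set of $s$ with $(g_s,\bd_s)\in\cS$. For $(k,\dot\bd)\in\mathcal P$, with $\dot\bd=(\dot f,\dot h,\dot\bv)$, consider the path
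$$
t\mapsto\big(\mathcal N(g_s+tk,\bv_s+t\dot\bv),\ \bd_s+t\dot\bd\big).
$$
The derivative of $(R-f,H-h)$ along this path at $t=0$ is linear in $(k,\dot\bd)$ and continuous in $s$.

Let $s\in K_0$. Lemma \ref{mult}(c) gives $\rho\geq0$ with $\Lambda(1+\rho,1,0)=0$, and Lemma \ref{mult}(a) gives $(k,\dot\bd)$ with $D\mathcal E_{g_s}(k,\dot\bd)=(1+\rho,1,0)$. For this choice the derivative above is $(1+\rho,1)$, which is positive. Positivity is an open and convex condition. A partition of unity therefore yields a family $(k_s,\dot\bd_s)$ for which the derivative is positive on a compact neighborhood of $K_0$. Outside this neighborhood, $R_{g_s}-f_s$ and $H_{g_s}-h_s$ have a positive lower bound. So the paths lie in $\cU_0$ for $0<t\leq t_0$, with $t_0$ independent of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hprinciple}]
Proposition \ref{fingers} shows that $\cU_0\to\cU$ is a weak equivalence. Lemma \ref{raise} shows the same for $\cU_0\to\cS\cup\cU_0$. By Proposition \ref{local}, it remains to deform any map
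$$
(D^\ell,\partial D^\ell)\to(\cS\cup\cU_0,\cS_\reg),\qquad s\mapsto(g_s,\bd_s),
$$
into $\cS_\reg$, relative to $\partial D^\ell$. Run the homotopy of Lemma \ref{raise} for a time proportional to $1-|s|$. We may thus assume that the interior of the disk is mapped into $\cU_0$.

Next we make every $g_s$ regular. By Lemma \ref{criterion}, $g_s$ is regular for $|s|\geq1-2\delta$, for some $\delta>0$. Let $\eta(s)\in[0,1]$ be continuous, equal to $1$ for $|s|\leq1-2\delta$ and to $0$ for $|s|\geq1-\delta$. In coordinates centered at $x_0$, let $w_j$ be $j^{-5/2}\sin(jx^1)$ times a fixed cutoff function equal to $1$ near $x_0$. Consider the homotopy
$$
\mathcal N\big(e^{t\eta(s)w_j}g_s,\bv_s\big),\qquad 0\leq t\leq1.
$$
Since $w_j\to0$ in $C^2$, for large $j$ it preserves the strict inequalities, and it preserves regularity for $|s|\geq1-2\delta$. Where $\eta=1$, the final metric has $|dR|(x_0)\geq cj^{1/2}-C>0$. It is therefore regular by Lemma \ref{mult}(b).

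Now apply Proposition \ref{lower} on $K=D^\ell\times[0,1]$ to the metrics $g_s$ and the data $(1-t)\Psi(g_s)+t\bd_s$. Here $K_0$ is the union of $D^\ell\times\{0\}$ and $\partial D^\ell\times[0,1]$. We obtain regular metrics $\hat g_{s,t}$ and small $\dot\bd_{s,t}\in T$ such that $\bd_s+\dot\bd_{s,t}\in\cD$ and
$$
\mathcal E(\hat g_{s,t},\bd_s+\dot\bd_{s,t})=(1-t)\,\mathcal E(g_s,\bd_s).
$$
This is a homotopy in $\cS_\reg\cup\cU_0$, relative to $\partial D^\ell$, which ends in $\cS_\reg$.
\end{proof}

\section{The Kazdan--Warner--Kobayashi problem}\label{kwk}

\subsection{Proof of Theorems \ref{onto} and \ref{image}}
In this subsection $\cD$ is a point, so $T=0$.

\begin{proof}[Proof of Theorem \ref{onto}]
Take $g\in C$ with $R_g>0$ and $H_g>0$. Then $(\varepsilon g,\bd)\in\cU$ for small $\varepsilon>0$. Proposition \ref{fingers} gives $g'\in C$ with $(g',\bd)\in\cU_0$. Proposition \ref{lower}, with $K$ a point, gives a metric $\hat g$ with $\Psi(\hat g)=\bd$. Here $K_0$ is empty, so we may take $\Xi=0$. By \eqref{solution}, $\hat g$ is conformal to $g'+k_N$, where $k_N=O(1/N)$ vanishes near $\Sigma$.
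\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
Condition (b) is trivially sufficient, and Lemma \ref{mult}(b) shows that it forces $f$ and $h$ to be locally constant.

Assume (a). Let $\underline\bd=(\underline f,\underline h,\bv)$, where $\underline f=\min f$ and $\underline h|_{\Sigma_i}=\min_{\Sigma_i}h$. Propositions \ref{fingers} and \ref{lower} give a regular metric with datum $\underline\bd$. The map $F$ and its derivative depend continuously on $(f,h)$ in the norm of $L^p(M)\times L^p(\Sigma)$. By Lemmas \ref{criterion} and \ref{ift}, every datum $(f',h',\bv)$ close enough to $\underline\bd$ in this norm lies in the image of $\Psi$.

We now use the rearrangement argument of \cite{KW}. A compact connected manifold of dimension at least two contains finitely many disjoint closed interior balls of almost full measure. An isotopy supported in the interior moves these balls into any given nonempty open set. Apply this on each $\Sigma_i$ to the set $\{h<\underline h+\varepsilon\}$, and extend the isotopies across a collar. This gives a diffeomorphism $\varphi_1$ of $M$. Then apply it on $M$ to the set $\{f\circ\varphi_1<\underline f+\varepsilon\}$, which gives $\varphi_2$. For $\varphi=\varphi_1\circ\varphi_2$, the pair $(f\circ\varphi,h\circ\varphi)$ is as close to $(\underline f,\underline h)$ in $L^p\times L^p$ as we wish. Hence $(f\circ\varphi,h\circ\varphi,\bv)=\Psi(g)$ for some $g$, and $\Psi(\varphi_*g)=\bd$.

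Conversely, suppose that $\bd=\Psi(g)$ and that (a) fails. Then the range of $D\Psi_g$ misses the open convex cone
$$
\{(\dot f,\dot h,\dot\bv):\dot f>0,\ \dot h>0,\ \dot v_i<0\text{ for all }i\}.
$$
By the Hahn--Banach theorem and Lemma \ref{mult}(a), there is a nonzero multiplier with $V\geq0$, $\kappa\geq0$ and $\tau_i\geq0$. The trace of \eqref{static} reads
$$
\Delta V+\frac{R_g}{n-1}V=-\frac{n\kappa}{n-1}\leq0,\qquad
\partial_\nu V-\frac{H_g}{n-1}V=\tau_i\geq0.
$$
Since $V\not\equiv0$, the strong maximum principle and the Hopf lemma give $V>0$. So (b) holds.
\end{proof}

\subsection{Proof of Theorem \ref{levels}}
We use repeatedly that a projection with convex fibers and a continuous section is a homotopy equivalence. We identify conformal classes with the metrics having a fixed volume density. These form a contractible space.

\smallskip
\emph{Items {\rm(a)} and {\rm(b)}.} Take, respectively,
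$$
\cD=\{(c,0,\bv):v_0=1\},\qquad \cD=\{(0,c,\bv):v_1+\dots+v_m=1\}.
$$
The conformal class of every metric in $\cS\cup\cU$ lies in $\mathcal C^+$. Since $f,h\geq0$, formula \eqref{conf} shows that the fibers of $\cU\to\mathcal C^+$ are convex in the variables $(u,\bv)$. By scaling, each fiber contains a point at which all inequalities are strict. Such a point also lies in the nearby fibers, so a partition of unity gives a section. By Theorem \ref{hprinciple}, $\cS\to\mathcal C^+$ is a weak equivalence.

In (b), the metrics removed are by definition the rigid ones. In (a), the multipliers are the solutions of \eqref{static} with $\tau=0$. An Einstein metric with totally geodesic boundary is rigid, with $V=1$ and $\kappa=-c/n$.

Conversely, let $g$ be rigid. Since $H_g=0$, the boundary equation gives $\partial_\nu V=0$ and $V\Pi=0$. Suppose that $V$ vanishes on an open subset of $\Sigma$. Then $dV=0$ there, and the $(\nu,\nu)$ component of the first equation gives $\kappa=0$. This contradicts Lemma \ref{mult}(b). Hence $\Pi=0$, and the Codazzi equation gives $\Ric(\nabla V,\nu)=0$ on $\Sigma$.

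Let $\Ric^\circ$ be the trace free Ricci tensor. It is divergence free, and $V\Ric^\circ$ is the trace free part of $\Hess V$. As in \cite{Hw},
$$
\int_MV|\Ric^\circ|^2=\int_\Sigma\Ric^\circ(\nabla V,\nu)=0.
$$
Since $V>0$ on a dense set, $g$ is Einstein.

\smallskip
\emph{Item {\rm(c)}.} Enlarge the two sets $\cD$ by letting $c$ range over $\R$. In the first case a multiplier satisfies $\int_MV=0$. In the second it satisfies $\Delta V=0$ and $\int_\Sigma V=0$. In both cases $V\geq0$ forces $V=0$. So no solution is rigid, and $\cS$ is the whole space in the statement.

Forget $\bd$, which is a projection with convex fibers and a section, and then use scaling. This shows that $\cU$ is homotopy equivalent to $\{g:H_g>0\}$ in the first case and to $\{g:R_g>0\}$ in the second.

The first space projects onto the space of all conformal classes. The fibers $\{u>0:\mathcal Bu>0\}$ are convex and nonempty, and a section exists as before. So this space is contractible.

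For the second space we use Gromov's theorem \cite{Gr}: on a connected manifold with nonempty boundary, the solutions of an open diffeomorphism invariant differential relation are weakly equivalent to its formal solutions. The relation $R>0$ cuts out an open half-space of $2$-jets over each $1$-jet of a metric. Hence its formal solutions form a contractible space. \qed

\begin{remark}
The rigid metrics do have to be removed in Theorem \ref{levels}(a). On $\mathbb S^3$, let $c$ be the scalar curvature of a round metric of unit volume. By the local volume comparison of \cite{Y}, the round metrics form an open and closed subset of $\{R_g=c,\ \Vol(g)=1\}$. This level is therefore disconnected, whereas $\mathcal C^+$ is contractible \cite{BK}.
\end{remark}

\subsection{A fixed conformal class}
Let $C\in\mathcal C^+$, and fix a scalar flat $g\in C$ with $H_g>0$. We identify functions on $\Sigma$ with their harmonic extensions, and put $\gamma=n/(n-2)$ and $P=\frac12\mathcal B$. The scalar flat metrics in $C$ are the metrics $u^{4/(n-2)}g$ with $0<u\in C^\infty(\Sigma)$. Such a metric has mean curvature $u^{-\gamma}Pu$ and boundary area $\int_\Sigma u^{\gamma+1}$.

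The operator $P$ is an invertible classical pseudodifferential operator with principal symbol $\frac a2|\xi|$; see \cite[Chapter 7]{Ta}. Hence the kernel $G$ of $P^{-1}$ is smooth off the diagonal and satisfies
\begin{equation}\label{green}
G(x,y)=(c_n+o(1))\,d(x,y)^{2-n}\qquad\text{as }d(x,y)\to0,
\end{equation}
where $c_n|x-y|^{2-n}$ is the corresponding kernel for the flat half-space. By the maximum principle and the Hopf lemma, $G>0$.

The next lemma adds a bubble. It replaces the rotationally symmetric construction used in \cite{K,CS}.

\begin{lemma}\label{bubble}
Let $h>0$ be smooth on $\Sigma$, and let $o\in\Sigma$. Let $u_0$ be either zero or a positive solution of $Pu_0=hu_0^\gamma$. There are smooth functions $u_\delta>0$ such that, as $\delta\to0$,
$$
u_\delta^{-\gamma}Pu_\delta\to h\ \text{ uniformly},\qquad
\int_\Sigma u_\delta^{\gamma+1}\to\int_\Sigma u_0^{\gamma+1}+\omega_nh(o)^{1-n}.
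$$
\end{lemma}

\begin{proof}
Let $r^2$ be a smooth function on $\Sigma$ which equals $d(\cdot,o)^2$ near $o$ and is positive away from $o$. Put
$$
U=\Big(\frac{2(n-1)}{h(o)}\cdot\frac{\delta}{\delta^2+r^2}\Big)^{\frac{n-2}2},\qquad W=P^{-1}(hU^\gamma).
$$
On $\R^{n-1}$, with $r=|x|$, the function $U$ represents a Euclidean ball with mean curvature $h(o)$. So there we have
\begin{equation}\label{flat}
U(x)=c_nh(o)\int|x-y|^{2-n}U(y)^\gamma dy,\qquad \int U^{\gamma+1}=\omega_nh(o)^{1-n}.
\end{equation}

Given $\varepsilon>0$, choose $r_0$ so small that, in normal coordinates on $\{r<r_0\}$, the integrand defining $W$ and the one in \eqref{flat} agree up to a factor $1\pm\varepsilon$. This is possible by \eqref{green}. The remaining parts of both integrals are $O(\delta^{n/2})$, while $U\geq c\delta^{(n-2)/2}$ on $\Sigma$. Thus $|W/U-1|\leq2\varepsilon$ on $\{r<r_0\}$ for small $\delta$. On $\{r\geq r_0\}$, both $W$ and $U$ are comparable to $\delta^{(n-2)/2}$, because $G>0$. Hence $W$ and $U$ are comparable on $\Sigma$, and
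\begin{equation}\label{err1}
|W^\gamma-U^\gamma|\leq C\varepsilon U^\gamma+C_\varepsilon\delta^{n/2}.
\end{equation}

Next we claim that
\begin{equation}\label{err2}
|(u_0+W)^\gamma-u_0^\gamma-W^\gamma|\leq\varepsilon(u_0^\gamma+W^\gamma)+C_\varepsilon u_0\mathbf 1_{A_\delta},
\end{equation}
for sets $A_\delta$ whose measure tends to zero. This is trivial if $u_0=0$. If $u_0>0$, the first term on the right suffices wherever $W/u_0$ is very small or very large. On the remaining set $A_\delta$, the function $W$ lies between two positive constants, so this set shrinks to $o$.

Define
$$
u_\delta=P^{-1}\big(h(u_0+W)^\gamma\big).
$$
We have $P^{-1}(hu_0^\gamma+hU^\gamma)=u_0+W$ and $\delta^{n/2}=o(W)$. By \eqref{green}, $P^{-1}\mathbf 1_{A_\delta}\to0$ uniformly. Applying the positive operator $P^{-1}h$ to \eqref{err1} and \eqref{err2}, we get
$$
|u_\delta-u_0-W|\leq(C\varepsilon+o(1))(u_0+W).
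$$
Since $\varepsilon$ is arbitrary, $u_\delta/(u_0+W)\to1$ uniformly. Therefore
$$
u_\delta^{-\gamma}Pu_\delta=h\Big(\frac{u_0+W}{u_\delta}\Big)^\gamma\to h.
$$
Finally, $W\to0$ in $L^\gamma(\Sigma)$, and $\int_\Sigma W^{\gamma+1}\to\omega_nh(o)^{1-n}$ by \eqref{flat}. This gives the limit of the areas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conformal}]
By scaling, the metrics $g_j$ exist if and only if there are scalar flat metrics in $C$ with $H\to1$ uniformly and boundary area tending to $c^{n-1}$.

Suppose that $c^{n-1}=\alpha+\ell\omega_n$. Start with $h=1$ and with a solution $u_0$ of area $\alpha$, taking $u_0=0$ if $\alpha=0$. Apply Lemma \ref{bubble} $\ell$ times, each time to the conformal factor and the mean curvature produced by the previous step. The final mean curvature is as close to $1$, and the final area as close to $\alpha+\ell\omega_n$, as we wish.

Conversely, the conformal factors $u_j$ of such a sequence are bounded in $W^{1,2}(M)$ and form a Palais--Smale sequence for
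$$
J(u)=\frac a4\int_M|du|^2+\frac12\int_\Sigma H_gu^2-\frac1{\gamma+1}\int_\Sigma|u|^{\gamma+1}.
$$
Moreover $2(n-1)J(u_j)\to c^{n-1}$. We use the theorem of S. Almaraz \cite{Al}. Along a subsequence, a nonnegative Palais--Smale sequence is the sum of a nonnegative critical point $u_\infty$, finitely many rescaled standard bubbles of the half-space, and a remainder tending to zero in $W^{1,2}$. In addition, $J(u_j)$ converges to $J(u_\infty)$ plus the sum of the energies of the bubbles.

The function $u_\infty$ is smooth, and is either zero or positive. Hence $2(n-1)J(u_\infty)\in\mathcal A(C)$. Each bubble represents a Euclidean ball with $H=1$ and has energy $\omega_n/(2(n-1))$. So $c^{n-1}$ has the stated form.
\end{proof}

\section{Appendix}

The following criterion goes back to S. Eilenberg and R. L. Wilder \cite{EW}. We include the proof of the version used in Proposition \ref{local}.

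\begin{lemma}\label{EW}
Let $X$ be a dense subset of a metric space $Y$. Suppose that for every $y\in Y$, every $j\geq0$ and every neighborhood $U$ of $y$, there is a neighborhood $U'$ of $y$ such that each map $\mathbb S^j\to U'\cap X$ is null-homotopic in $U\cap X$. Then $X\to Y$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\phi:(D^\ell,\partial D^\ell)\to(Y,X)$. By compactness, for each $\varepsilon>0$ there is $\delta>0$ with the following property. If $j\leq\ell$ and a map $\mathbb S^j\to X$ has image in a $\delta$-ball centered on $\phi(D^\ell)$, then it extends to a map $D^{j+1}\to X$ with image in the concentric $\varepsilon$-ball.

Let $A$ be the union of $D^\ell\times\{0\}$ and $\partial D^\ell\times[0,1]$. Take a locally finite triangulation of the complement of $A$ in $D^\ell\times[0,1]$, with mesh less than $\eta$ and with diameters tending to zero towards $A$. Send each vertex $(s,t)$ to a point of $X$ within $\eta\operatorname{dist}((s,t),A)$ of $\phi(s)$.

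Extend this map over the skeleta by induction. For a simplex with barycenter $(s,t)$, choose an extension into $X$ with image in a ball about $\phi(s)$. We require the radius to exceed the infimum of the possible radii by at most the diameter of the simplex. For small $\eta$, the property above makes all $\ell+1$ steps possible. It also shows that the radii tend to zero towards $A$. So the map extends continuously to $A$ by $(s,t)\mapsto\phi(s)$. The result is a homotopy, relative to $\partial D^\ell$, from $\phi$ to a map into $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} A. A. Agrachev, F. Boarotto and A. Lerario, \emph{Homotopically invisible singular curves}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1603.08937.

\bibitem{AB} K. Akutagawa and B. Botvinnik, \emph{Manifolds of positive scalar curvature and conformal cobordism theory}, Math. Ann. 324 (2002).

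\bibitem{ART} F. Aliouane, L. Rifford and M. Theilli\`ere, \emph{Almost prescribing scalar curvature by mixed convex integration}, arXiv:2505.08384.

\bibitem{Al} S. Almaraz, \emph{The asymptotic behavior of Palais--Smale sequences on manifolds with boundary}, Pacific J. Math. 269 (2014); arXiv:1508.01058.

\bibitem{BK} R. H. Bamler and B. Kleiner, \emph{Ricci flow and contractibility of spaces of metrics}, arXiv:1909.08710.

\bibitem{Be} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{CEM} J. Corvino, M. Eichmair and P. Miao, \emph{Deformation of scalar curvature and volume}, Math. Ann. 357 (2013).

\bibitem{CS} T. Cruz and A. Silva Santos, \emph{Critical metrics and curvature of metrics with unit volume or unit area of the boundary}, arXiv:2011.07674.

\bibitem{CV} T. Cruz and F. Vit\'orio, \emph{Prescribing the curvature of Riemannian manifolds with boundary}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1810.01311.

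\bibitem{EW} S. Eilenberg and R. L. Wilder, \emph{Uniform local connectedness and contractibility}, Amer. J. Math. 64 (1942).

\bibitem{E1} J. F. Escobar, \emph{The Yamabe problem on manifolds with boundary}, J. Differential Geom. 35 (1992).

\bibitem{E2} J. F. Escobar, \emph{Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary}, Ann. of Math. 136 (1992).

\bibitem{FM} A. E. Fischer and J. E. Marsden, \emph{Deformations of the scalar curvature}, Duke Math. J. 42 (1975).

\bibitem{GG} R. Gicquaud and J. Gl\"ockle, \emph{On the topology of the space of vacuum initial data sets}, arXiv:2609.39987.

\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Hw} S. Hwang, \emph{Critical points of the total scalar curvature functional on the space of metrics of constant scalar curvature}, Manuscripta Math. 103 (2000).

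\bibitem{KW} J. L. Kazdan and F. W. Warner, \emph{Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures}, Ann. of Math. 101 (1975).

\bibitem{K} O. Kobayashi, \emph{Scalar curvature of a metric with unit volume}, Math. Ann. 279 (1987).

\bibitem{L1} J. Lohkamp, \emph{The space of negative scalar curvature metrics}, Invent. Math. 110 (1992).

\bibitem{L2} J. Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. 313 (1999).

\bibitem{Ma} S. Matsuo, \emph{The prescribed scalar curvature problem for metrics with unit total volume}, Math. Ann. 360 (2014); arXiv:1404.6992.

\bibitem{MT} P. Miao and L.-F. Tam, \emph{On the volume functional of compact manifolds with boundary with constant scalar curvature}, Calc. Var. Partial Differential Equations 36 (2009).

\bibitem{P} D. Pollack, \emph{Nonuniqueness and high energy solutions for a conformally invariant scalar equation}, Comm. Anal. Geom. 1 (1993).

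\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations II}, Springer, 1996.

\bibitem{To} A. Touati, \emph{High-frequency solutions to the constraint equations}, Comm. Math. Phys. 402 (2023).

\bibitem{W} J. Wan, \emph{Scalar curvature flexibility in the Riemannian Burnett compactness class}, arXiv:2608.08707.

\bibitem{Y} W. Yuan, \emph{Volume comparison with respect to scalar curvature}, Anal. PDE 16 (2023).

\bibitem{X1} \emph{Local flexibility of scalar curvature and applications}, preprint, arXiv:2612.39359.

\bibitem{X2} \emph{Exactly prescribing scalar curvature by $C^0$-small metric perturbations}, preprint, arXiv:2612.43989.

\end{thebibliography}

\end{document}
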